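\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\renewcommand{\kappa}{\varkappa}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{{\rm d}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bL}{\mathbb L}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\mb}{\mathfrak b}
\newcommand{\s}{\mathbf s}
\newcommand{\bk}{\mathbf k}
\newcommand{\Nik}{\mathbb N_{\vec r,d}(\vec\beta,\vec L)}

\title{Minimax rates and adaptation over the whole scale\\ of anisotropic Nikolskii classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a multivariate signal in Gaussian white noise under $\bL_p$-loss over anisotropic Nikolskii classes. We find the order of the minimax risk, including its dependence on the radii, for all parameters that admit a uniformly consistent estimator. One estimator attains this order for all these classes and all $1\le p\le\infty$, with no upper bound on the smoothness. This settles the two cases left open by Lepski (2015): a norm index equal to one, and the boundary between the dense and sparse zones. On that boundary the rate contains a logarithmic factor whose exponent depends on the directions in which smoothness is measured in the norm of the loss. The estimator sorts the tensor wavelet coefficients of each level and shrinks them according to their ranks. Its analysis rests on an oracle inequality for decreasing rearrangements.
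\end{abstract}

\section{Introduction}

Let $D=(0,1)^d$, $d\ge1$, and let $W$ be Gaussian white noise on $\bR^d$. We write $\|\cdot\|_p$ for the norm of $\bL_p(D)$ or of $\bL_p(0,1)$, as the context requires, and $\|\cdot\|_{p,\bR^d}$ for that of $\bL_p(\bR^d)$. For $p=\infty$ the essential supremum is meant.

\subsection{Statistical model and $\bL_p$-risk}

A function $f\in\bL_2(\bR^d)$, equal to zero outside $D$, is observed through
\begin{equation}\label{model}
X_\e(g)=\int f(x)g(x)\,\rd x+\e\int g(x)W(\rd x),\qquad g\in\bL_2(\bR^d),
\end{equation}
where $\e\in(0,1)$ is known. This is the setting of \citet{L15}; replacing $D$ by another cube changes only constants. Fix $q\ge1$. The risk of an estimator $\tilde f$ and the minimax risk over a set $\mathbb F$ are
\[
\cR^{(p)}_\e[\tilde f;f]=\big(\bE_f\|\tilde f-f\|_p^q\big)^{1/q},\qquad
\phi_\e(\mathbb F)=\inf_{\tilde f}\sup_{f\in\mathbb F}\cR^{(p)}_\e[\tilde f;f].
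\]

\subsection{Adaptive estimation}

An estimator is \emph{optimally adaptive} over a family of sets if its maximal risk on each set $\mathbb F$ of the family is $O(\phi_\e(\mathbb F))$ as $\e\to0$. Our family consists of the anisotropic Nikolskii classes $\Nik$, defined in Section~\ref{sec:classes}. In direction $j$, a member of such a class has smoothness $\beta_j\in(0,\infty)$, measured in $\bL_{r_j}$, $r_j\in[1,\infty]$, with radius $L_j\in(0,\infty)$. Put
\begin{gather*}
\frac1\beta=\sum_{j=1}^d\frac1{\beta_j},\qquad \frac1\omega=\sum_{j=1}^d\frac1{\beta_jr_j},\qquad
\mb=\frac{\beta}{2\beta+1},\qquad \bar p=\frac{\omega}{\mb}\in(1,\infty],\\
\tau(s)=1-\frac1\omega+\frac1{s\beta},\qquad \kappa(p)=\bar p-p,\qquad \ell_\e=\ln(1/\e),\qquad\delta_\e=\e^2\ell_\e,
\end{gather*}
with the convention $\kappa(\infty)=-\infty$. We call $\kappa(p)>0$ the \emph{dense zone}, $\kappa(p)<0$ the \emph{sparse zone}, and $\kappa(p)=0$ the \emph{boundary}.

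\subsection{Historical notes}

\paragraph{Estimation of univariate functions.}
Adaptation over Besov classes up to logarithmic factors was achieved by \citet{DJKP96} and \citet{LMS}. The logarithmic loss in the dense zone was removed by \citet{J97}; see also \citet{JS}. An additional logarithm on the boundary was analysed by \citet{DJKP97}, and we claim no novelty for this phenomenon when $d=1$. \citet{SH} built an estimator that is optimally adaptive over H\"older balls for all $p\in[1,\infty]$ at once, and raised the question of larger classes.

\paragraph{Multivariate function estimation.}
Thresholding in tensor wavelet bases was applied to anisotropic problems by \citet{NvS} and \citet{N00}. Classes with different indices $r_j$ were treated under $\bL_p$-loss, up to logarithms, by \citet{KLP01,KLP08}. In density models they were studied by \citet{GL14} and \citet{LW}, whose upper and lower bounds differ by logarithms in the dense zone and on the boundary.

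The closest work is \citet{L15}, whose Theorems 2 and 3 are, as far as we know, the best results available for the model (\ref{model}). That paper identifies the parameters for which uniformly consistent estimation is possible. For each $p$, and for smoothness below a prescribed bound, it constructs an estimator that is optimally adaptive except in two cases.
\begin{itemize}
\item If $1<p<\infty$ and some $r_j=1$, the theorem does not apply. A remark indicates an upper bound with an extra factor $\ell_\e^{(d-1)/p}$.
\item On the boundary, the lower bound is $\delta_\e^{\mb}$ and the upper bound is $\delta_\e^{\mb}\ell_\e^{1/p}$.
\end{itemize}
The exact rate in both cases is stated there as an open question. Moreover, in the sparse zone the two bounds depend differently on $\vec L$. Finally, the estimator is selected from an infinite set of bandwidth functions, and Problem~II of that paper asks for a computationally reasonable one.

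\subsection{Objectives}

We determine $\phi_\e(\Nik)$, up to a constant independent of $\vec L$, whenever it tends to zero. We also show that a single estimator, which uses none of $\vec\beta,\vec r,\vec L,p$, is always rate optimal. In particular, an index $r_j=1$ costs no logarithm, and the rate on the boundary is
\begin{equation}\label{gamma}
\delta_\e^{\mb}\,\ell_\e^{(1-\gamma)/p},\qquad \gamma=\mb\sum_{j:\,r_j=p}\frac1{\beta_j}\in[0,1).
\end{equation}

Several ingredients are borrowed. Thresholds of order $\sqrt{\ln(n/i)}$ for the $i$th largest of $n$ observations come from model selection and false discovery rate control \citep{BM,ABDJ}. Our rule is the SLOPE proximal map \citep{Bog,SC} without its monotonicity correction, and we control the ordered noise much as \citet{BLT} do. The idea of deducing risk bounds from a deterministic shrinkage property is that of \citet{D95}. Rearrangements are a classical tool in embedding theorems \citep{Kol,Vyb}. Off the boundary, our lower bounds use bump functions of the kind employed by \citet{GL14} and \citet{L15}.

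\subsection{Organization of the paper}

Section~\ref{sec:rule} defines the estimator and states the oracle inequality. Section~\ref{sec:adapt} contains the minimax results, and Section~\ref{sec:open} lists some remaining questions. The theorems are proved in Sections~\ref{sec:pf1}--\ref{sec:pf3}, and the technical lemmas in the Appendix.

\section{Thresholding rule and $\bL_p$-norm oracle inequality}\label{sec:rule}

\subsection{Wavelet basis and rearrangements}

Let $\psi$ be a Meyer wavelet. It is a real Schwartz function whose Fourier transform is supported in $\{2\pi/3\le|z|\le8\pi/3\}$. Set $h_s=2^{-\max(s,0)}$ for $s\ge-1$, and
\[
\psi_{-1,0}=1,\qquad \psi_{s,k}(x)=\sum_{l\in\bZ}\psi\big(2^s(x+l)-k\big),\quad s\ge0,\quad 0\le k<2^s.
\]
The functions $h_s^{-1/2}\psi_{s,k}$ form an orthonormal basis of $\bL_2(0,1)$ \citep[Section 9.3]{Dau}. A \emph{level} is a vector $\s\in\{-1,0,1,\dots\}^d$. Put
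\[
V_\s=\prod_{j=1}^dh_{s_j},\qquad n_\s=1/V_\s,\qquad \psi_{\s,\bk}(x)=\prod_{j=1}^d\psi_{s_j,k_j}(x_j).
\]
The level $\s$ contains $n_\s$ functions, and $\sum_\s V_\s^\nu<\infty$ for every $\nu>0$. The bound $|\psi(x)|\le C(1+x^2)^{-1}$ gives a constant $B$, depending only on $C$ and $d$, such that
\begin{equation}\label{loc}
\sum_\bk|\psi_{\s,\bk}|\le B,\qquad \int_D|\psi_{\s,\bk}|\le BV_\s .
\end{equation}
In $\bL_2(D)$ we have $f=\sum_{\s,\bk}a_{\s,\bk}\psi_{\s,\bk}$, where $a_{\s,\bk}=n_\s\int_Df\psi_{\s,\bk}$. The empirical coefficients are
\[
Y_{\s,\bk}=n_\s X_\e(\psi_{\s,\bk}1_D)=a_{\s,\bk}+\e_\s\xi_{\s,\bk},\qquad \e_\s=\e\sqrt{n_\s},
\]
with independent standard normal variables $\xi_{\s,\bk}$.

For $y\in\bR^n$, let $y_1^*\ge\dots\ge y_n^*$ be the ordered values of the $|y_k|$, and put $y^*(t)=y^*_{\lceil nt\rceil}$ for $t\in(0,1]$. For a function $g$ on $D$, let $g^*$ be the decreasing rearrangement of $|g|$, and let $g^{**}(t)=t^{-1}\int_0^tg^*$.

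\subsection{Thresholding rule}

Let $R_{\s,\bk}$ be the rank of $|Y_{\s,\bk}|$ within its level, the largest value having rank one. Define
\begin{equation}\label{rule}
\hat a_{\s,\bk}={\rm sign}(Y_{\s,\bk})\Big(|Y_{\s,\bk}|-\e_\s\lambda_{n_\s}(R_{\s,\bk})\Big)_+,\qquad
\lambda_n(i)=\sqrt{(2q+4)\ln(2en/i)}.
\end{equation}
For $T\in[1,\infty]$ put
\[
\hat f_T=\sum_{\s:\,n_\s\le T}\ \sum_\bk\hat a_{\s,\bk}\psi_{\s,\bk},\qquad \hat f=\hat f_\infty .
\]
We shall see that the series defining $\hat f$ converges in $\bL_2(D)$ almost surely.

\subsection{$\bL_p$-norm oracle inequality}

Write $a_\s=(a_{\s,\bk})_\bk$. For $t\in(0,1]$ introduce
\[
U_\s(t)=\min\Big\{a^*_\s(t),\ \e_\s\sqrt{\ln\big(e/(t\vee V_\s)\big)}\Big\},\qquad
U_T=\sum_{n_\s\le T}U_\s+\sum_{n_\s>T}a_\s^*,\qquad U=U_\infty .
\]
Thus $U_\s$ compares each quantile of the signal at level $\s$ with the same quantile of the noise.

\begin{theorem}\label{th:oracle}
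There is a constant $C$, depending only on $d$, $q$ and $\psi$, such that for all $\e\in(0,1)$, $p\in[1,\infty]$, $T\in[1,\infty]$ and $f\in\bL_2(D)$,
\[
\cR^{(p)}_\e[\hat f_T;f]\le C\big(\|U_T\|_p+\e\big).
\]
\end{theorem}

The levels are added before the norm is taken. This is what makes the bound sharp on the boundary, where about $\ell_\e$ levels contribute equally.

\section{Adaptive estimation}\label{sec:adapt}

\subsection{Anisotropic Nikolskii classes}\label{sec:classes}

Let $\Delta_{u,j}f(x)=f(x+u\mathbf e_j)-f(x)$, where $\mathbf e_j$ is the $j$th coordinate vector, and let $\Delta^m_{u,j}$ be the $m$th power of this operator.

\begin{definition}
The class $\Nik$ consists of the functions $f\in\bL_2(\bR^d)$ that vanish outside $D$ and have the following property. For each $j=1,\dots,d$ there is an integer $m_j>\beta_j$ such that
\[
\|f\|_{r_j,\bR^d}\le L_j,\qquad \|\Delta^{m_j}_{u,j}f\|_{r_j,\bR^d}\le L_j|u|^{\beta_j}\quad\forall u\in\bR .
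\]
\end{definition}

\subsection{Main results}

Put $L_\beta=\prod_jL_j^{1/\beta_j}$ and $p^*=p\vee\max_jr_j$. When $p^*>p$, put also $L^*=\min\{L_j:r_j=p^*\}$. Define
\[
\cP=\big\{(\vec\beta,\vec r,p)\in(0,\infty)^d\times[1,\infty]^d\times[1,\infty]:\ \kappa(p)>0\ \text{ or }\ \tau(p)>0\ \text{ or }\ p^*>p\big\}.
\]
The identity
\begin{equation}\label{ident}
\tau(s)=1-\frac2s+\frac1\mb\Big(\frac1s-\frac1{\bar p}\Big),\qquad 1\le s\le\infty,
\end{equation}
shows that $\cP$ is the consistency set of \citet{L15}. It also shows that $\kappa(p)<0<\tau(p)$ implies $p>2$, and hence $\tau(2)>\tau(p)>0$. In the sparse zone set
\begin{align*}
\rho'_\e&=L_\beta^{\frac{1/2-1/p}{\tau(2)}}\,\delta_\e^{\frac{\tau(p)}{2\tau(2)}}&&\text{if }\tau(p)>0,\\
\rho''_\e&=(L^*)^{1-\alpha}(L_\beta\delta_\e)^{\alpha\mb},\qquad \alpha=\frac{1/p-1/p^*}{1/\bar p-1/p^*},&&\text{if }p^*>p.
\end{align*}
With $\gamma$ as in (\ref{gamma}), the rate on $\cP$ is
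\[
\rho_\e=\begin{cases}
(L_\beta\e^2)^{\mb},&\kappa(p)>0;\\[1mm]
(L_\beta\delta_\e)^{\mb}\,\ell_\e^{(1-\gamma)/p},&\kappa(p)=0;\\[1mm]
\rho'_\e,&\kappa(p)<0,\ \tau(p^*)>0;\\[1mm]
\rho'_\e\wedge\rho''_\e,&\kappa(p)<0,\ \tau(p^*)=0;\\[1mm]
\rho''_\e,&\kappa(p)<0,\ \tau(p^*)<0.
\end{cases}
\]
In the last two cases, membership in $\cP$ forces $p^*>p$. In every case $\e=o(\rho_\e)$.

\subsubsection{Lower bound for the minimax risk}

\begin{theorem}\label{th:lower}
For any $\vec\beta,\vec r,p$ there is $c>0$ such that, for all $\vec L\in(0,\infty)^d$,
\[
\liminf_{\e\to0}\rho_\e^{-1}\phi_\e\big(\Nik\big)\ge c\qquad\text{if }(\vec\beta,\vec r,p)\in\cP,
\]
and $\phi_\e(\Nik)\ge c\min_jL_j$ for all $\e\in(0,1)$ otherwise.
\end{theorem}

Inconsistency outside $\cP$, and the dependence on $\e$ off the boundary, are due to \citet{L15} and the earlier papers cited above. The new parts are the boundary case and the dependence on $\vec L$ when $\kappa(p)<0$ and $\tau(p^*)\le0$.

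\subsubsection{Upper bound. Optimally adaptive estimator}

\begin{theorem}\label{th:upper}
For any $q\ge1$ and $(\vec\beta,\vec r,p)\in\cP$ there is $C<\infty$ such that, for all $\vec L\in(0,\infty)^d$,
\[
\limsup_{\e\to0}\ \rho_\e^{-1}\sup_{f\in\Nik}\cR^{(p)}_\e[\hat f;f]\le C .
\]
\end{theorem}

$1^0.$ By Theorems \ref{th:lower} and \ref{th:upper}, $\rho_\e$ is the minimax rate on all of $\cP$, and $\hat f$ is optimally adaptive on all of $\cP$. The estimator depends only on $\e$ and $q$. In particular, optimality for all losses at once extends from univariate H\"older balls to the whole Nikolskii scale.

$2^0.$ On the boundary, the lower bound of \citet{L15} is never sharp. The upper bound of that paper is sharp exactly when no $r_j$ equals $p$.

$3^0.$ On the boundary the rate is not a function of $\beta,\omega,p,p^*$. Take $d=2$, $\vec\beta=(1,1)$ and $p=6$. Both $\vec r=(3,3)$ and $\vec r=(2,6)$ give $\omega=3/2$ and $\bar p=p^*=6$. The rates are $\e^{1/2}\ell_\e^{5/12}$ and $\e^{1/2}\ell_\e^{3/8}$ respectively.

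$4^0.$ The exponent $\gamma$ has the following origin. The hardest signals on the boundary consist of about $\ell_\e$ layers of bumps. If $r_j\neq p$, the layers have different widths in direction $j$, and each can use the full radius $L_j$. If $r_j=p$, they have the same width and must share that radius.

\subsubsection{Computation}

For $2\le T<\infty$, the estimator $\hat f_T$ uses $O(T\ln^{d-1}T)$ empirical coefficients. Given these, its own coefficients are obtained by sorting in $O(T\ln^dT)$ operations.

\begin{theorem}\label{th:finite}
Let $(\vec\beta,\vec r,p)\in\cP$.

1) If $\omega\ge1$ or $\max_jr_j=\infty$, Theorem \ref{th:upper} holds for $\hat f_T$ with any $T\ge\e^{-2}\ell_\e$.

2) If $\tau(p)>0$ or $p^*>p$, there is $K=K(\vec\beta,\vec r,p)$ such that Theorem \ref{th:upper} holds for $\hat f_T$ with any $T\ge\e^{-K}$.

3) If $\tau(p)\le0$ and $p^*=p$, no estimator with values in a non-random finite-dimensional subspace of $\bL_p(D)$, which may depend on $\e$, is uniformly consistent on $\Nik$.
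\end{theorem}

This answers Problem II of \citet{L15} in the following sense. In case 1) the cost is nearly linear in the effective sample size $\e^{-2}$. In case 2) it is polynomial, and the choice $T=\e^{-\ln\ell_\e}$ covers all such parameters at once. In case 3), which requires $p<2$, no fixed finite set of basis functions suffices.

\section{Open problems in adaptive estimation}\label{sec:open}

Our bounds hold for $\e$ below a threshold that depends on $\vec L$, and they give no sharp constants. It would be interesting to have bounds uniform in $(\e,\vec L)$. The corresponding question for densities on $\bR^d$ \citep[Problem IV]{L15} is not treated here. In that model the noise level depends on the signal and the domain has infinite measure, so the rule (\ref{rule}) would have to be modified.

\section{Proof of Theorem \ref{th:oracle}}\label{sec:pf1}

\subsection{Auxiliary results}

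\begin{lemma}\label{lem:rearr}
Let $\chi_1,\dots,\chi_n$ satisfy $\sum_k|\chi_k|\le B$ and $\int_D|\chi_k|\le B/n$, and let $g\in\bL_1(D)$. Then

{\rm(i)} the vector $z_k=n\int_D|g\chi_k|$ satisfies $z^*(t)\le Bg^{**}(t\vee n^{-1})$;

{\rm(ii)} $\int_D|g\sum_ky_k\chi_k|\le B\int_0^1y^*g^*$ for every $y\in\bR^n$.
\end{lemma}

The next lemma concerns a single level, so we drop the index $\s$.

\begin{lemma}\label{lem:level}
Let $Y=a+\sigma\xi$ with $\xi$ standard normal in $\bR^n$, and let $\hat a$ be given by (\ref{rule}) with $\e_\s=\sigma$. There is a random variable $\zeta\ge0$ such that $\bP(\zeta>z)\le n^{-q}e^{-z^2/2}$ for all $z\ge0$ and, for all $i\le n$,
\[
\hat a_i^*\le a^*_{\lceil i/2\rceil}+\sigma\zeta,\qquad
(\hat a-a)^*_i\le2\min\big\{a^*_{\lceil i/4\rceil},\ \sigma\lambda_n(\lceil i/4\rceil)\big\}+\sigma\zeta .
\]
\end{lemma}

Both lemmas are proved in the Appendix.

\subsection{Proof of the theorem}

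Let $\zeta_\s$ be the variable of Lemma \ref{lem:level} at level $\s$. Since $\sum_\s n_\s^{-q}<\infty$, almost surely $\zeta_\s=0$ for all but finitely many $\s$. When $\zeta_\s=0$, the first bound of the lemma gives $\sum_\bk\hat a_{\s,\bk}^2\le2\sum_\bk a_{\s,\bk}^2$. Hence the series for $\hat f_T$ converges in $\bL_2(D)$ almost surely.

Let $y_\s=\hat a_\s-a_\s$ if $n_\s\le T$, and $y_\s=-a_\s$ otherwise. Take a finite set $S$ of levels and $g\in\bL_{p'}(D)$, where $1/p+1/p'=1$. By (\ref{loc}) and Lemma \ref{lem:rearr}(ii),
\[
\int_D\Big|g\sum_{\s\in S}\sum_\bk y_{\s,\bk}\psi_{\s,\bk}\Big|\le B\int_0^1g^*\sum_\s y_\s^*\le B\|g\|_{p'}\Big\|\sum_\s y_\s^*\Big\|_p .
\]
A subsequence of the partial sums converges almost everywhere to $\hat f_T-f$. Fatou's lemma and duality therefore give $\|\hat f_T-f\|_p\le B\|\sum_\s y^*_\s\|_p$.

Apply the second bound of Lemma \ref{lem:level} with $i=\lceil n_\s t\rceil$. Since $\lceil i/4\rceil=\lceil n_\s t/4\rceil\ge n_\s((t/4)\vee V_\s)$, we get
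\[
y_\s^*(t)\le C_qU_\s(t/4)+\e_\s\zeta_\s,\qquad n_\s\le T,
\]
where $C_q\ge1$ depends only on $q$. For the other levels, $y_\s^*(t)\le a_\s^*(t/4)$. Hence
\[
\|\hat f_T-f\|_p\le4BC_q\|U_T\|_p+B\sum_\s\e_\s\zeta_\s .
\]
Finally, $(\bE\zeta_\s^q)^{1/q}\le C'_q/n_\s$. By Minkowski's inequality, the $q$th moment norm of the last sum is at most $C'_q\e\sum_\s V_\s^{1/2}$, and this series converges. \qed

\section{Proof of Theorem \ref{th:lower}}\label{sec:pf2}

From now on, the constants implied by $\lesssim$ and $\gtrsim$ do not depend on $\e$, $f$, $\vec L$, $\s$ or $t$. A constant written $C(\vec L)$ may depend on $\vec L$ as well. Unless stated otherwise, $\e$ is below a threshold that may depend on $\vec L$ but not on $f$.

\subsection{Important quantities}

Put $\varphi=(L_\beta\delta_\e)^\mb$. In the sparse zone define
\[
t'=\big(\delta_\e^{1/(2\beta)}/L_\beta\big)^{1/\tau(2)}\quad\text{if }\tau(p)>0,\qquad
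t''=(\varphi/L^*)^{1/(1/\bar p-1/p^*)}\quad\text{if }p^*>p.
\]
We have $\beta\tau(s)=\beta\tau(\infty)+1/s$, and (\ref{ident}) gives $\tau(\bar p)=2\mb\tau(2)$. It follows that
\begin{align}
\varphi\,(t')^{-1/\bar p}&=L_\beta^\beta\,(t')^{\beta\tau(\infty)},&\rho'_\e&=\varphi\,(t')^{1/p-1/\bar p},\label{t1}\\
\varphi\,(t'')^{-1/\bar p}&=L^*(t'')^{-1/p^*},&\rho''_\e&=\varphi\,(t'')^{1/p-1/\bar p}.\label{t2}
\end{align}
Both $\ln(1/t')/\ell_\e$ and $\ln(1/t'')/\ell_\e$ tend to positive limits that do not depend on $\vec L$.

On the boundary put $J=\{j:r_j=p\}$. Set $\tilde L_j=L_j\ell_\e^{-1/p}$ for $j\in J$, and $\tilde L_j=L_j$ otherwise. With $\tilde L_\beta=\prod_j\tilde L_j^{1/\beta_j}$ we have
\begin{equation}\label{tilde}
\tilde\varphi:=(\tilde L_\beta\delta_\e)^\mb=\varphi\,\ell_\e^{-\gamma/p},\qquad \rho_\e=\tilde\varphi\,\ell_\e^{1/p}.
\end{equation}

\subsection{General construction of a finite set of functions}

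Fix an infinitely differentiable function $\Gamma$, compactly supported in $D$, with $\|\Gamma\|_\infty=1$. The \emph{bump} of a box is $\Gamma$ translated and rescaled to that box.

The construction depends on an integer $N\ge1$, on positive numbers $t_i,A_i$, $i=1,\dots,N$, and on radii $\bar L_j$. Put $\bar L_\beta=\prod_j\bar L_j^{1/\beta_j}$ and
\[
\sigma_{ij}=\big(A_it_i^{1/r_j}/\bar L_j\big)^{1/\beta_j},\qquad v_i=\prod_{j=1}^d\sigma_{ij}.
\]
Then
\begin{equation}\label{vol}
v_i/t_i=\bar L_\beta^{-1}A_i^{1/\beta}t_i^{-\tau(\infty)},\qquad A_i^2v_i=\bar L_\beta^{-1}\big(A_it_i^{1/\bar p}\big)^{1/\mb}.
\end{equation}
We require, for all $i$ and $j$ and some constant $Q$ independent of $\e$ and $\vec L$,
\begin{gather}
Nt_i\le2^{-d-4},\qquad N\sigma_{ij}\le1,\qquad v_i\le t_i,\label{C1}\\
A_i^2v_i\le Q\e^2\ln\big(1/(Nt_i)\big).\label{C2}
\end{gather}

Cut $D$ into $N$ slabs of width $1/N$. The $i$th slab contains at least $2^{-d}/(Nv_i)$ disjoint boxes with sides $\sigma_{i1},\dots,\sigma_{id}$. From them we form $\lfloor t_i/v_i\rfloor$ disjoint groups, each of $M_i=\lfloor2^{-d}/(Nt_i)\rfloor\ge16$ boxes. Select one box in each group, and let $f_i$ be $A_i$ times the sum of the selected bumps in slab $i$. Our finite set consists of all the functions
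\[
f=c_0(f_1+\dots+f_N)
\]
obtained in this way, where $c_0>0$ is a small constant.

\begin{lemma}\label{lem:fano}
Assume (\ref{C1}), (\ref{C2}) and $c_0^2\le[2Q(d+2)]^{-1}$. Then the minimax risk over this set is $\gtrsim c_0(\sum_iA_i^pt_i)^{1/p}$. For $p=\infty$ the bound reads $c_0\max_iA_i$.
\end{lemma}

The proof is in the Appendix. We now examine the smoothness of $f$. Put $m_j=\lfloor\beta_j\rfloor+1$. The support of $f_i$ has measure at most $t_i$, so
\begin{equation}\label{der}
\|\partial_j^mf_i\|_{r_j}\lesssim A_it_i^{1/r_j}\sigma_{ij}^{-m}=\bar L_j\sigma_{ij}^{\beta_j-m},\qquad m\in\{0,m_j\}.
\end{equation}
For smooth $g$, any $\bL_r(\bR^d)$-norm satisfies $\|\Delta^m_{u,j}g\|\le\min\{2^m\|g\|,|u|^m\|\partial_j^mg\|\}$. Therefore
\begin{equation}\label{diff}
\|\Delta^{m_j}_{u,j}f_i\|_{r_j,\bR^d}\lesssim\bar L_j|u|^{\beta_j}\min\big\{(\sigma_{ij}/|u|)^{\beta_j},(|u|/\sigma_{ij})^{m_j-\beta_j}\big\}.
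\end{equation}
In particular, if $N=1$ and $\bar L_j=L_j$, then (\ref{C1}) implies $f\in\Nik$ for a small $c_0$ independent of $\e$ and $\vec L$. We make this choice in all cases but the last, and drop the index $i$.

\subsection{Derivation of lower bounds in different zones}

\paragraph{Case $\kappa(p)>0$.}
Take $t=2^{-d-4}$ and $A=(L_\beta\e^2)^\mb t^{-1/\bar p}$. All $\sigma_j$ tend to zero, and $A^2v=\e^2$ by (\ref{vol}). So (\ref{C1}) and (\ref{C2}) hold, and $At^{1/p}\gtrsim\rho_\e$.

\paragraph{Case $\kappa(p)<0$, $(\vec\beta,\vec r,p)\in\cP$.}
Take $t=t'$, $t'\vee t''$ or $t''$ according as $\tau(p^*)$ is positive, zero or negative, and put $A=\varphi t^{-1/\bar p}$. Then $At^{1/p}=\rho_\e$ and $A^2v=\delta_\e$, so (\ref{C2}) holds. It remains to check that $\sigma_j\le1$ and $v\le t$.

Let $\tau(p^*)>0$. By (\ref{t1}) and (\ref{vol}), $v=t$. Also $At^{1/r_j}=L_\beta^\beta t^{\beta\tau(r_j)}\to0$, because $\tau(r_j)\ge\tau(p^*)>0$. Thus $\sigma_j\to0$.

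Let $\tau(p^*)\le0$. Since $t\ge t''$, (\ref{t2}) gives $At^{1/r_j}\le L^*t^{1/r_j-1/p^*}$. The right side is at most $L_j$ if $r_j=p^*$, and tends to zero otherwise. Thus $\sigma_j\le1$. If $\tau(p^*)<0$, then $v/t=(L^*)^{1/\beta}L_\beta^{-1}t^{-\tau(p^*)}\to0$. If $\tau(p^*)=0$, then $v/t=(t'/t)^{\tau(\bar p)}\le1$.

\paragraph{Case $(\vec\beta,\vec r,p)\notin\cP$.}
Here $\e\in(0,1)$ is arbitrary. Put $L_0=\min_jL_j$ and $A=L_0t^{-1/p}$, with $t$ small. As $r_j\le p$, we have $\sigma_j\le1$. As $\tau(p)\le0$, we have $v/t=L_0^{1/\beta}L_\beta^{-1}t^{-\tau(p)}\le1$. As $\bar p\le p$, the quantity $A^2v$ stays bounded when $t\to0$, so (\ref{C2}) holds with $Q=1$ for small $t$. Lemma \ref{lem:fano} gives the lower bound $cL_0$.

\paragraph{Case $\kappa(p)=0$, $(\vec\beta,\vec r,p)\in\cP$.}
Now $p=\bar p<\infty$. Put $c_1=\mb/(4+2\beta)$ and choose
\[
\bar L_j=\tilde L_j,\qquad N=\lfloor c_1\ell_\e\rfloor,\qquad t_i=2^{-N-i},\qquad A_i=\tilde\varphi\,t_i^{-1/p}.
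\]
Then $t_i\ge\e^{2c_1}$, and
\begin{equation}\label{sides}
\sigma_{ij}^{\beta_j}=\tilde\varphi\,\tilde L_j^{-1}t_i^{1/r_j-1/p}\le\e^{2\mb-2c_1+o(1)}\le\e^{\mb}.
\end{equation}
Hence $v_i\le\e^{\mb/\beta}\le\e^{2c_1}\le t_i$, and (\ref{C1}) holds. By (\ref{vol}), $A_i^2v_i=\delta_\e$. Since $\ln(1/(Nt_i))\gtrsim\ell_\e$, condition (\ref{C2}) holds too.

We check that $f\in\Nik$. Let $j\notin J$. By (\ref{sides}), the numbers $\sigma_{1j},\dots,\sigma_{Nj}\le1$ form a geometric progression with the fixed ratio $2^{(1/p-1/r_j)/\beta_j}\ne1$. Summing (\ref{der}) with $m=0$, and (\ref{diff}), over $i$ gives
\begin{equation}\label{member}
\|f\|_{r_j}\lesssim c_0L_j,\qquad\|\Delta^{m_j}_{u,j}f\|_{r_j,\bR^d}\lesssim c_0L_j|u|^{\beta_j}.
\end{equation}
Let $j\in J$. Then $\sigma_{ij}=\sigma_j$ does not depend on $i$. The $f_i$ have disjoint supports, so (\ref{der}) yields
\[
\|\partial_j^mf\|_p\lesssim c_0N^{1/p}\tilde L_j\sigma_j^{\beta_j-m}\le c_0L_j\sigma_j^{\beta_j-m},\qquad m\in\{0,m_j\}.
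\]
This implies (\ref{member}) in the same way as (\ref{der}) implied (\ref{diff}). Thus $f\in\Nik$ for a small $c_0$ independent of $\e$ and $\vec L$.

By Lemma \ref{lem:fano} and (\ref{tilde}), the minimax risk is $\gtrsim\tilde\varphi N^{1/p}\gtrsim\rho_\e$. \qed

\section{Proof of Theorems \ref{th:upper} and \ref{th:finite}}\label{sec:pf3}

Let $f\in\Nik$. By Theorem \ref{th:oracle} and the relation $\e=o(\rho_\e)$, Theorem \ref{th:upper} follows once we show that $\|U\|_p\lesssim\rho_\e$.

\subsection{Preliminary facts. Wavelet coefficients}

\begin{lemma}\label{lem:coef}
For each $j$ and each $s\ge-1$ there is a function $g_{j,s}$ on $D$ such that $\|g_{j,s}\|_{r_j}\le L_jh_s^{\beta_j}$ and, for all levels $\s$ and all $t\in(0,1]$,
\[
a_\s^*(t)\lesssim g_{j,s_j}^{**}(t\vee V_\s).
\]
\end{lemma}

The proof is in the Appendix. Note that one function $g_{j,s}$ serves all levels with $s_j=s$. Write $\mu=t\vee V_\s$. By H\"older's inequality, $g^{**}(\mu)\le\|g\|_r\mu^{-1/r}$ for every $r\in[1,\infty]$, including $r=1$. Hence
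\begin{equation}\label{a1}
a_\s^*(t)\lesssim L_jh_{s_j}^{\beta_j}\mu^{-1/r_j},\qquad j=1,\dots,d.
\end{equation}
The geometric mean of these bounds with weights $\beta/\beta_j$ gives
\begin{equation}\label{a2}
a_\s^*(t)\lesssim(L_\beta V_\s)^\beta\mu^{-\beta/\omega}\le L_\beta^\beta\mu^{\beta\tau(\infty)}.
\end{equation}
If $p^*>p$, then (\ref{a1}) also gives
\begin{equation}\label{a3}
a_\s^*(t)\lesssim L^*t^{-1/p^*}.
\end{equation}
Put $\theta_0=(-\beta\tau(\infty))_+$. For $p<\infty$, the condition $\tau(p)>0$ is equivalent to $\theta_0<1/p$. So if $p<\infty$ and either $\tau(p)>0$ or $p^*>p$, there is $\theta\in\{\theta_0,1/p^*\}$ with
\begin{equation}\label{a4}
a_\s^*(t)\le C(\vec L)\,t^{-\theta},\qquad 0\le\theta<1/p.
\end{equation}

\subsection{Preliminary facts. Key proposition}

\begin{lemma}\label{lem:forms}
Let $\Lambda_0,\dots,\Lambda_d$ be linear forms on $\bR^d$ whose only common zero is the origin. Let $w_i>0$ satisfy $\sum_iw_i=1$ and $\sum_iw_i\Lambda_i=0$. There is $c_\star>0$ with the following property. For any $M_0,\dots,M_d>0$, with $M=\prod_iM_i^{w_i}$, there is $x^0\in\bR^d$ such that $M_i2^{\Lambda_i(x^0)}=M$ for all $i$, and
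\[
\min_iM_i2^{\Lambda_i(x)}\le M2^{-c_\star|x-x^0|},\qquad x\in\bR^d .
\]
\end{lemma}

This lemma is also proved in the Appendix. We apply it at the points $x_\s=((s_1)_+,\dots,(s_d)_+)$. Each point of $\bZ^d$ corresponds to at most $2^d$ levels, so
\begin{equation}\label{lattice}
\sup_{x^0\in\bR^d}\sum_\s2^{-c|x_\s-x^0|}<\infty\qquad\text{for every }c>0.
\end{equation}
Except when $p=\infty$, the forms and weights will be
\begin{equation}\label{forms}
\Lambda_0(x)=\tfrac12\sum_{j=1}^dx_j,\quad w_0=2\mb;\qquad \Lambda_j(x)=-\beta_jx_j,\quad w_j=\mb/\beta_j .
\end{equation}
For these, $2^{\Lambda_0(x_\s)}=\sqrt{n_\s}$ and $2^{\Lambda_j(x_\s)}=h_{s_j}^{\beta_j}$. Introduce the decreasing function
\[
H(t)=\big(L_\beta\e^2\ln(e/t)\big)^\mb\,t^{-1/\bar p},\qquad 0<t\le1.
\]

\begin{proposition}\label{prop:key}
{\rm(i)} For all $\s$ and $t$ we have $U_\s(t)\lesssim H(t\vee V_\s)$ and $U(t)\lesssim H(t)$.

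{\rm(ii)} Let $p<\infty$, $0\le\theta<1/p$, $t_0\in(0,1]$ and $E\gtrsim H(t_0)$. Suppose that $U_\s(t)\lesssim E(t_0/t)^\theta$ for all $\s$ and all $t\le t_0$. Then
\[
U(t)\lesssim E(t_0/t)^{\theta'},\qquad t\le t_0,\qquad\text{where }\ \theta'=(\theta+1/p)/2<1/p .
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:forms} with (\ref{forms}), $M_0=\e\sqrt{\ln(e/t)}$ and $M_j=L_jt^{-1/r_j}$. Then $M=H(t)$. By (\ref{a1}) and the definition of $U_\s$,
\[
U_\s(t)\lesssim H(t)\,2^{-c_\star|x_\s-x^0(t)|}.
\]
Since $U_\s(t)=U_\s(t\vee V_\s)$, this bound and (\ref{lattice}) prove (i). They also give, for any fixed $\eta\in(0,1)$,
\[
U(t)\le\Big(\sum_\s U_\s(t)^\eta\Big)\sup_\s U_\s(t)^{1-\eta}\lesssim H(t)^\eta\sup_\s U_\s(t)^{1-\eta}.
\]
For $t\le t_0$, since $\bar p>1$,
\[
H(t)/H(t_0)\le\big(1+\ln(t_0/t)\big)^\mb(t_0/t)^{1/\bar p}\lesssim t_0/t .
\]
Choosing $\eta$ with $\eta+(1-\eta)\theta=\theta'$ proves (ii).
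\end{proof}

\subsection{Proof of Theorem \ref{th:upper}. Case $p<\infty$}

\paragraph{Dense zone.}
Since $p<\bar p$, Proposition \ref{prop:key}(i) gives $\|U\|_p\lesssim\|H\|_p\lesssim(L_\beta\e^2)^\mb$.

\paragraph{Sparse zone.}
We show that $\|U\|_p\lesssim\rho'_\e$ whenever $\tau(p)>0$, and that $\|U\|_p\lesssim\rho''_\e$ whenever $p^*>p$. This covers the three sparse cases. Let $t_0=t'$ in the first situation and $t_0=t''$ in the second, and put $E=\varphi t_0^{-1/\bar p}$. By (\ref{t1}) and (\ref{t2}), the claim is that $\|U\|_p\lesssim Et_0^{1/p}$.

For $t\ge t_0$ we have $\ln(e/t)\lesssim\ell_\e$. Hence $H(t_0)\lesssim E$ and, as $p>\bar p$,
\[
\int_{t_0}^1U^p\lesssim\varphi^p\int_{t_0}^1t^{-p/\bar p}\,\rd t\lesssim E^pt_0 .
\]

For $t\le t_0$ we check the hypothesis of Proposition \ref{prop:key}(ii). If $t_0=t''$, it holds with $\theta=1/p^*$ by (\ref{a3}) and (\ref{t2}). If $t_0=t'$, it holds with $\theta=\theta_0$. Indeed, let $\mu=t\vee V_\s$. When $\mu\ge t_0$, we have $U_\s(t)\lesssim H(\mu)\le H(t_0)\lesssim E$. When $\mu<t_0$, (\ref{a2}) and (\ref{t1}) give
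\[
U_\s(t)\lesssim E(\mu/t_0)^{\beta\tau(\infty)}\le E(t_0/t)^{\theta_0}.
\]
In both situations it follows that $\int_0^{t_0}U^p\lesssim E^pt_0$, which proves the claim.

\paragraph{Boundary.}
Here $1<p=\bar p<\infty$, and either $\tau(p)>0$ or $p^*>p$.

$1^0.$ By (\ref{a4}) and Proposition \ref{prop:key}(ii) with $t_0=1$, we have $U(t)\le C(\vec L)t^{-\theta'}$ with $\theta'<1/p$. So there is $K$, independent of $\vec L$, such that
\begin{equation}\label{tail}
\Big(\int_0^{\e^K}U^p\Big)^{1/p}\le\e .
\end{equation}

$2^0.$ Let $t\ge\e^K$, so that $\ln(e/t)\lesssim\ell_\e$. Apply Lemma \ref{lem:forms} with (\ref{forms}), $M_0=\sqrt{\delta_\e}$ and $M_j=\tilde L_jt^{-1/r_j}$. Then $M=\tilde\varphi t^{-1/p}$. For $j\in J$, the equation for $x^0=x^0(t)$ reads
\[
\tilde L_jt^{-1/p}2^{-\beta_jx_j^0}=\tilde\varphi t^{-1/p}.
\]
Therefore \emph{$x_j^0$ does not depend on $t$ when $j\in J$}. Define
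\[
G(t)=\sum_{j\in J}\sum_{s\ge-1}2^{-c_\star|s_+-x_j^0|/2}\,\frac{g^{**}_{j,s}(t)}{L_jh_s^{\beta_j}},
\]
with $G=0$ if $J$ is empty. Hardy's inequality states that $\|g^{**}\|_p\le\frac p{p-1}\|g\|_p$. Since $r_j=p$ for $j\in J$, Lemma \ref{lem:coef} gives $\|G\|_p\lesssim1$.

$3^0.$ For $j\in J$, Lemma \ref{lem:coef} and the definition of $G$ yield
\[
a_\s^*(t)\lesssim L_jh_{s_j}^{\beta_j}\,G(t)\,2^{c_\star|x_\s-x^0|/2}
=M_j2^{\Lambda_j(x_\s)}\,(\ell_\e t)^{1/p}G(t)\,2^{c_\star|x_\s-x^0|/2}.
\]
For $j\notin J$, (\ref{a1}) gives $a_\s^*(t)\lesssim M_j2^{\Lambda_j(x_\s)}$. Also $U_\s(t)\lesssim M_02^{\Lambda_0(x_\s)}$. Taking the minimum of these $d+1$ bounds and using Lemma \ref{lem:forms}, we obtain
\[
U_\s(t)\lesssim\big(1+(\ell_\e t)^{1/p}G(t)\big)\,\tilde\varphi\,t^{-1/p}\,2^{-c_\star|x_\s-x^0|/2}.
\]
By (\ref{lattice}), $U(t)\lesssim\tilde\varphi\,\big(t^{-1/p}+\ell_\e^{1/p}G(t)\big)$ on $[\e^K,1]$. Consequently
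\[
\int_{\e^K}^1U^p\lesssim\tilde\varphi^p\ell_\e=\rho_\e^p .
\]
Together with (\ref{tail}), this proves the theorem on the boundary.

\subsection{Proof of Theorem \ref{th:upper}. Case $p=\infty$}

Now $\tau(\infty)>0$ and $\rho_\e=\rho'_\e$. By (\ref{a2}), $U_\s(t)\le a^*_\s(V_\s)\lesssim L_\beta^\beta V_\s^{\beta\tau(\infty)}$. So there is $K$, independent of $\vec L$, such that the levels with $V_\s<\e^K$ contribute at most $\e$ to $U(t)$. For the other levels, (\ref{a1}) gives
\[
U_\s(t)\lesssim\min\Big\{\sqrt{\delta_\e n_\s},\ \min_jL_jh_{s_j}^{\beta_j}n_\s^{1/r_j}\Big\}.
\]
Apply Lemma \ref{lem:forms} with $M_0=\sqrt{\delta_\e}$, $M_j=L_j$ and
\[
\Lambda_0(x)=\frac12\sum_lx_l,\quad w_0=\frac{\tau(\infty)}{\tau(2)};\qquad
\Lambda_j(x)=\frac1{r_j}\sum_lx_l-\beta_jx_j,\quad w_j=\frac1{2\beta_j\tau(2)}.
\]
The hypotheses of the lemma hold because $\tau(2)=\tau(\infty)+1/(2\beta)$ and $\sum_j\Lambda_j/\beta_j=-2\tau(\infty)\Lambda_0$. Here $M=\rho'_\e$, so (\ref{lattice}) gives $\|U\|_\infty\lesssim\rho'_\e$. \qed

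\subsection{Proof of Theorem \ref{th:finite}}

1) By (\ref{a1}) or (\ref{a2}), $a_\s^*(t)\le C(\vec L)$. If $n_\s>\e^{-2}\ell_\e$, then $\e_\s\ge\sqrt{\ell_\e}\ge C(\vec L)$, so $U_\s=a_\s^*$. Hence $U_T=U$, and Theorem \ref{th:oracle} applies as before.

2) The case $p=\infty$ is covered by 1), so let $p<\infty$. Take a geometric mean of (\ref{a4}) and the first bound in (\ref{a2}), giving the latter a small weight. This yields $\|a_\s^*\|_p\le C(\vec L)V_\s^\nu$ for some $\nu>0$ independent of $\vec L$. Therefore
\[
\|U_T\|_p\le\|U\|_p+C(\vec L)T^{-\nu/2}.
\]
The last term is at most $\e$ if $T\ge\e^{-3/\nu}$.

3) Here $\kappa(p)>0$, so $p<\infty$. Consider the functions built in Section \ref{sec:pf2} with $A=L_0t^{-1/p}$. Their membership in $\Nik$ used only $p^*=p$ and $\tau(p)\le0$. So for every small $t$ the class contains a function $f$ with $\|f\|_p\ge cL_0$, supported on a set $S$ of measure at most $t$.

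Let $\mathcal E$ be a finite-dimensional subspace of $\bL_p(D)$. Its unit sphere is compact, so for small $t$ we have $\|g1_S\|_p\le\|g1_{D\setminus S}\|_p$ for all $g\in\mathcal E$. Then
\[
\|f\|_p\le\|(f-g)1_S\|_p+\|g1_{D\setminus S}\|_p\le2\|f-g\|_p,\qquad g\in\mathcal E.
\]
Thus every $\mathcal E$-valued estimator has maximal risk at least $cL_0/2$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:rearr}}

Let $I$ index the $i$ largest $z_k$, and put $w=B^{-1}\sum_{k\in I}|\chi_k|$. Then $0\le w\le1$ and $\int_Dw\le i/n$. Hence
\[
\frac1n\sum_{l\le i}z_l^*=B\int_D|g|w\le B\int_0^{i/n}g^* .
\]
In particular $z_i^*\le Bg^{**}(i/n)$. Taking $i=\lceil nt\rceil$ gives (i), because $g^{**}$ is nonincreasing. The left side of (ii) is at most $n^{-1}\sum_k|y_k|z_k\le n^{-1}\sum_ly_l^*z_l^*$. With $y^*_{n+1}=0$, summation by parts bounds this by
\[
B\sum_{i=1}^n(y_i^*-y_{i+1}^*)\int_0^{i/n}g^*=B\int_0^1y^*g^*.\qquad\qed
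\]

\subsection{Proof of Lemma \ref{lem:level}}

Put $\zeta=\max_{l\le n}\big(\xi_l^*-\sqrt{(2q+4)\ln(en/l)}\big)_+$. For $x\ge0$,
\[
\bP(\xi_l^*>x)\le\binom nle^{-lx^2/2}\le(en/l)^le^{-lx^2/2}.
\]
Since $(en/l)^l\ge n$ for $1\le l\le n$, we get
\[
\bP(\zeta>z)\le e^{-z^2/2}\sum_{l=1}^n(en/l)^{-(q+1)l}\le n^{-q}e^{-z^2/2}.
\]

By the definition of $\zeta$, we have $\xi^*_{\lceil i/2\rceil}\le\lambda_n(i)+\zeta$. We also use
\begin{equation}\label{subadd}
(x+y)_i^*\le x^*_{\lceil i/2\rceil}+y^*_{\lceil i/2\rceil},
\end{equation}
which holds because at most $2\lceil i/2\rceil-2<i$ coordinates of $|x+y|$ can exceed the right side. If $|Y_k|$ has rank $i$, these two facts give
\[
|\hat a_k|=\big(Y_i^*-\sigma\lambda_n(i)\big)_+\le a^*_{\lceil i/2\rceil}+\sigma\zeta,\qquad|\hat a_k-Y_k|\le\sigma\lambda_n(i).
\]
Both bounds are nonincreasing in $i$. Hence $\hat a_i^*\le a^*_{\lceil i/2\rceil}+\sigma\zeta$ and $(\hat a-Y)_i^*\le\sigma\lambda_n(i)$.

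Now apply (\ref{subadd}) to $\hat a-a$, first directly and then in the form $(\hat a-Y)+\sigma\xi$. This gives
\[
(\hat a-a)_i^*\le2a^*_{\lceil i/4\rceil}+\sigma\zeta,\qquad
(\hat a-a)_i^*\le\sigma\lambda_n(\lceil i/2\rceil)+\sigma\lambda_n(i)+\sigma\zeta,
\]
and the lemma follows since $\lambda_n$ is decreasing. \qed

\subsection{Proof of Lemma \ref{lem:fano}}

Select the boxes independently and uniformly in their groups. Consider one group in slab $i$, and condition on the selections in all the other groups. The observation then has $M_i$ equally likely laws. Each of them has Kullback--Leibler divergence at most
\[
\frac{c_0^2A_i^2v_i}{2\e^2}\le\frac{c_0^2Q}2\ln\frac1{Nt_i}\le\frac14\ln M_i
\]
from the law obtained by leaving this group empty. Here we used $1/(Nt_i)\le2^d(M_i+1)\le M_i^{d+2}$. So the mutual information $I$ between the selection and the observation is at most $\frac14\ln M_i$. By Fano's inequality, any guess of the selected box is wrong with probability at least $1-(I+\ln2)/\ln M_i\ge1/2$.

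Given an estimator $\tilde f$, guess the box whose bump, multiplied by $c_0A_i$, is closest to $\tilde f$ in the $\bL_p$-norm over the union of the boxes of the group. If the guess is wrong, the norm of $\tilde f-f$ over this union is at least $\frac12c_0A_iv_i^{1/p}\|\Gamma\|_p$. This proves the lemma for $p=\infty$.

Let $p<\infty$, and give each group in slab $i$ the weight $A_i^pv_i$. Let $Z$ be the total weight of the groups with a wrong guess, and $Z_0$ the total weight of all groups. Then
\[
Z\le Z_0,\qquad \bE Z\ge Z_0/2,\qquad Z_0\ge\tfrac12\sum_iA_i^pt_i .
\]
The groups are disjoint, so $\|\tilde f-f\|_p\gtrsim c_0Z^{1/p}\ge c_0ZZ_0^{1/p-1}$. Taking expectations and using $q\ge1$ completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:coef}}

For $s=-1$, take $g_{j,-1}=|f|$ and use (\ref{loc}) and Lemma \ref{lem:rearr}(i).

Let $s\ge0$ and $m=m_j$. With the convention $\widehat\psi(z)=\int\psi(x)e^{-ixz}\rd x$, define $\Psi_m$ by
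\[
\widehat\Psi_m(z)=(m+1)\,\widehat\psi(z)\,\big(e^{-3iz/5}-1\big)^{-m}.
\]
On the support of $\widehat\psi$ we have $|e^{-3iz/5}-1|\ge2\sin(\pi/5)>1$. So $\widehat\Psi_m$ and its second derivative are bounded uniformly in $m$. It follows that $|\Psi_m(x)|\le C(1+x^2)^{-1}$, with $C$ independent of $m$. Moreover, the $m$th difference of $\Psi_m$ with step $-3/5$ equals $(m+1)\psi$.

Let $\s$ be a level with $s_j=s$. Define $\chi_\bk$ in the same way as $\psi_{\s,\bk}$, but with $\Psi_m$ in place of $\psi$ in the $j$th factor. These functions are $\bZ^d$-periodic and satisfy (\ref{loc}) with a constant independent of $m$. With $u=3h_s/5$ we have $(m+1)\psi_{\s,\bk}=\Delta^m_{-u,j}\chi_\bk$. Since $f$ vanishes outside $D$,
\[
|a_{\s,\bk}|=\frac{n_\s}{m+1}\Big|\int_{\bR^d}\chi_\bk\,\Delta^m_{u,j}f\Big|\le n_\s\int_Dg_{j,s}|\chi_\bk|,\qquad
g_{j,s}(x):=\frac1{m+1}\sum_{l\in\bZ^d}\big|\Delta^m_{u,j}f(x+l)\big| .
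\]
The function $\Delta^m_{u,j}f$ is a combination of $m+1$ translates of $f$. So for each $x$, at most $m+1$ terms of the last sum are nonzero. Hence $g_{j,s}(x)\le\max_l|\Delta^m_{u,j}f(x+l)|$, and
\[
\|g_{j,s}\|_{r_j}\le\|\Delta^m_{u,j}f\|_{r_j,\bR^d}\le L_jh_s^{\beta_j}.
\]
It remains to apply Lemma \ref{lem:rearr}(i). \qed

\subsection{Proof of Lemma \ref{lem:forms}}

The map $x\mapsto(\Lambda_0(x),\dots,\Lambda_d(x))$ sends $\bR^d$ injectively into the $d$-dimensional space $\{y:\sum_iw_iy_i=0\}$, so it is onto. The vector $(\log_2(M/M_i))_i$ lies in this space, and we let $x^0$ be its preimage.

For $x\neq0$, the numbers $\Lambda_i(x)$ are not all zero and have weighted mean zero, so $\min_i\Lambda_i(x)<0$. By homogeneity and compactness of the unit sphere, $\min_i\Lambda_i(x)\le-c_\star|x|$ for some $c_\star>0$. The lemma follows from $M_i2^{\Lambda_i(x)}=M2^{\Lambda_i(x-x^0)}$. \qed

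\end{document}
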